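\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\backslash}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Rankin--Selberg gamma factors without genericity]{Gamma factors of Rankin--Selberg integrals for arbitrary representations of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F70; Secondary: 11S40, 22E50}

\begin{document}
\begin{abstract}
We determine the local functional equation of the Rankin--Selberg integrals of Fourier--Jacobi type for $\mathrm U(V)\times\mathrm{Res}_{E/F}\GL_n$ over every local field of characteristic zero. The unitary group and its irreducible representation are arbitrary, and there is no condition on the ranks. The resulting gamma factor is independent of the Fourier--Jacobi model used to define it, and it equals the gamma factor of the Langlands parameters. The case of generic representations of quasi-split even unitary groups is due to Morimoto.
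\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a local field of characteristic zero and $E$ a quadratic \'etale $F$-algebra. Consider skew-Hermitian spaces $V_0\subset V_1\subset\cdots$ over $E$, each obtained from the previous one by adding a hyperbolic plane, and put $G_k=\mathrm U(V_k)$. Let $\pi$ and $\sigma$ be irreducible representations of $G_\ell$ and $G_j$ with a non-zero Fourier--Jacobi functional $b$. Let $\tau$ be an irreducible generic representation of $\GL_n(E)$, and put $\tau_s=\tau|\det|^s$.

The local Rankin--Selberg integral turns $b$ into a Fourier--Jacobi functional $\cL_{\tau_s}b$ for $\pi$ and the induced representation $\tau_s\rtimes\sigma$ of $G_{j+n}$. When $V_j=0$, the group $G_\ell$ is the quasi-split $\mathrm U_{2\ell}$, $b$ is a Whittaker functional on $\pi$, and $\cL_{\tau_s}b$ is the integral of Ben-Artzi and Soudry \cite{BAS1,BAS2}. In that case Morimoto \cite{Mo} proved the fundamental properties of the associated $\gamma$-factor and identified it with Shahidi's. We remove the assumption $V_j=0$, and with it all assumptions on $G_\ell$ and $\pi$.

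To state the result, let $\eta$ be the character of $F^\times$ attached to $E/F$, and let $\psi$ and $\Upsilon$ be the characters which define the Weil representation. Let $M(\tau_s):\tau_s\rtimes\sigma\to\tau^*_{-s}\rtimes\sigma$ be the unnormalized intertwining operator. Put $d=\dim V_\ell$, $\epsilon=\varepsilon(\frac12,\eta,\psi)$ and
\begin{equation}\label{kappa}
\kappa=\omega_\tau(-1)^{\ell-j}\bigl(\omega_\pi(-1)\,\omega_\sigma(-1)\,\Upsilon(\det V_\ell)\,\epsilon^{-d}\bigr)^n\epsilon^{n(n-1)/2}.
\end{equation}
The $\gamma$-factors below are those of the Langlands parameters.

\begin{theorem}\label{intro}
For all $\ell,j\ge0$ and $n\ge1$, the integral $\cL_{\tau_s}b$ has a non-zero meromorphic continuation, and
\[
\cL_{\tau^*_{-s}}b\circ M(\tau_s)
=\kappa\,\frac{\gamma(s+\frac12,\pi\times\tau\Upsilon)}{\gamma(s,\sigma^\vee\times\tau)\,\gamma(2s,\tau,\mathrm{As}\otimes\eta^d)}\,\cL_{\tau_s}b .
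\]
\end{theorem}

Local theories for generic representations of other classical groups are due to Soudry \cite{So}, Kaplan \cite{Ka} and Cheng--Wang \cite{CW}. Global integrals for non-generic representations were introduced in \cite{GPSR}, and developed in \cite{JZ} for Bessel models and in \cite{GJRS} for Fourier--Jacobi models. For local results with Bessel models see Friedberg--Goldberg \cite{FG} and Soudry \cite{So2}. For Fourier--Jacobi models of unitary groups, Boisseau \cite{Bo} computed the spherical functions and Boisseau--Lu--Xue \cite{BLX} proved unfolding identities. The doubling method \cite{LR,CFK} is a different construction of $\gamma$-factors which needs no model.

Every $\pi$ has a Fourier--Jacobi model, so the theorem has the following consequence.

\begin{corollary}\label{cor}
For every irreducible representation $\pi$ of any unitary group over $F$, and every irreducible generic $\tau$, the Rankin--Selberg integrals define a factor $\Gamma(s,\pi\times\tau,\Upsilon,\psi)$. It is independent of $(j,\sigma,b)$ and equals $\gamma(s,\pi\times\tau\Upsilon)$.
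\end{corollary}

In the generic case one reduces to supercuspidal $\pi$, using the uniqueness of Whittaker functionals on reducible induced representations. We have no such uniqueness for Fourier--Jacobi functionals, and we argue differently. For $n=1$ we derive the functional equation from that of Lapid--Rallis \cite{LR} by a direct computation. It combines the construction of sections by doubling, as in Ginzburg--Soudry \cite{GS}, with Ikeda's Fourier--Jacobi map \cite{Ik}. Multiplicativity in $\tau$ then settles the archimedean case. Over $p$-adic fields we write the functional equation as one identity over the Bernstein centre, in the spirit of Moss \cite{Ms}, and test it against Poincar\'e series, in the spirit of \cite{Sh90,PS}. This last step uses the endoscopic classification, in the form (G2) below. We do not treat fields of positive characteristic or the greatest common divisor of the integrals.

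Section~\ref{s:not} defines the integrals. Section~\ref{s:main} gives the precise theorem and deduces the corollary. Section~\ref{s:mult} proves multiplicativity, Section~\ref{s:one} treats principal series $\tau$, and Section~\ref{s:glob} completes the proof. The appendix establishes the meromorphic continuation.

\section{Notation}\label{s:not}
\subsection{Groups and elements}
Write $x\mapsto\bar x$ for the involution of $E$, and put $|x|=|x\bar x|_F$. The simple factors of $E$ are denoted by $E_\alpha$; there are two if $E=F\times F$, and then a space means a free module. Fix a non-trivial character $\psi$ of $F$ and a unitary character $\Upsilon$ of $E^\times$ extending $\eta$. Put $\psi_E=\psi\circ\mathrm{Tr}_{E/F}$. The number $\epsilon$ is both the Weil index of $x\mapsto\psi(x\bar x)$ and the Langlands constant of $E/F$, and $\epsilon^2=\eta(-1)$.

Let $V_0$ be any non-degenerate skew-Hermitian space, with form linear in the first variable. Let
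\[
V_k=V_0\oplus\bigoplus_{i=1}^k(Ee_i\oplus Ef_i),\qquad \la e_i,f_i\ra=1,\quad \la e_i,e_i\ra=\la f_i,f_i\ra=0,
\]
be an orthogonal sum. We write $\det V_k$ for the determinant of a Gram matrix.

For $k=j+n>j$, let $X_{jk}$ and $X_{jk}^*$ be spanned by $e_{j+1},\dots,e_k$ and by $f_{j+1},\dots,f_k$. The stabilizer of $X_{jk}$ in $G_k$ is $P_{jk}=(\GL(X_{jk})\times G_j)N_{jk}$, and $\bar N_{jk}$ is the opposite radical. Put $N_{jk}=1$ if $j\ge k$. Let $Z_{jk}\subset\GL(X_{jk})=\GL_n(E)$ be the upper unipotent group, with the character $\psi(z)=\psi_E(\sum z_{i,i+1})$. Let $w=w_{jk}$ be the identity on $V_j$, and let
\[
we_{j+i}=(-1)^{i'}f_{j+i'},\qquad wf_{j+i}=-(-1)^{i'}e_{j+i'},\qquad i'=n+1-i.
\]
The root spaces $V_j$, $E$, $F$ carry the self-dual measures for $\psi_E(\la x,y\ra)$, $\psi_E(xy)$, $\psi(xy)$. Unipotent groups carry the product measures, and $d^\times t=dt/|t|$.

\subsection{Representations}
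Representations are smooth. If $F$ is archimedean, they are Fr\'echet of moderate growth and linear forms are continuous.

A generic $\tau$ is always given with a functional $\lambda\neq0$ such that $\lambda\circ\tau(z)=\psi(z)^{-1}\lambda$. Conjugation by $w$ preserves $(Z_{jk},\psi)$. Thus $\tau^*=\tau\circ\mathrm{Ad}(w)\simeq\bar\tau^\vee$ has the same space and the same $\lambda$. We write $\tau\rtimes\sigma$ for normalized induction from $P_{jk}$, and put
\[
M(\tau)f(g)=\int_{N_{jk}}f(wng)\,dn .
\]
We induce $\tau_1\times\tau_2$ from the \emph{lower} triangular parabolic subgroup, with $\tau_2$ in the first block. Then $\tau_1\rtimes(\tau_2\rtimes\sigma)=(\tau_1\times\tau_2)\rtimes\sigma$. The functional of $\tau_1\times\tau_2$ is the Jacquet integral $\int(\lambda_1\otimes\lambda_2)f(u)\psi(u)\,du$ over the upper radical.

Let $\omega=\omega_k$ be the Weil representation of $G_k$ and the Heisenberg group of $V_k$, attached to $\psi$ and $\Upsilon$ \cite{Ku}. Thus $\omega(x)\omega(y)=\psi_E(\frac12\la x,y\ra)\omega(x+y)$ for $x,y\in V_k$. Suppose that $V_k=X\oplus V_j\oplus X^*$ with $X$ and $X^*$ isotropic. In the mixed model, $\phi\in\omega_k$ is a Schwartz function $X^*\to\omega_j$, and $\phi(y)=(\omega(y)\phi)(0)$. The map $\phi\mapsto\phi(0)$ is invariant under $\omega(X)$ and under the radical $N_X$ of the stabilizer of $X$. It commutes with $G_j$ and $\omega(V_j)$, and $\GL(X)$ acts on it by $\Upsilon|\det|^{1/2}$.

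Let $\gamma(s,\pi\times\tau)$ be the $\gamma$-factor, with respect to $\psi_E$, of the tensor product of the parameter of $\tau$ and the standard base change of the parameter of $\pi$ \cite{Mok,KMSW,CZ}. In the split case it is $\gamma(s,\pi\times\tau_1)\gamma(s,\pi^\vee\times\tau_2)$. Asai factors are taken with respect to $\psi$. For a character $\chi$ of $E^\times$, let $\gamma_F(s,\chi)$ be the Tate factor of $\chi|_{F^\times}$. We use the following known facts.
\begin{itemize}
\item[(G1)] If $\pi$ is a subquotient of $\rho\rtimes\pi'$, then $\gamma(s,\pi\times\tau)$ is the product of $\gamma(s,\rho\times\tau)$, $\gamma(s,\pi'\times\tau)$ and $\gamma(s,\rho^*\times\tau)$. It is also multiplicative in $\tau$. (For $p$-adic $F$, the Plancherel measures are multiplicative, and they determine the semisimplified parameter by \cite[Theorem 2.5.1(4)]{CZ}.)
\item[(G2)] A cuspidal representation of a unitary group over a number field which is supercuspidal at a split place has a cuspidal base change, with the same local $\gamma$-factors everywhere \cite{Mok,KMSW}. (See \cite{AGIKMS,HD} for the results on which these works were conditional.) Hence its Satake exponents lie in $(-\frac12,\frac12)$, and its twisted partial $L$-functions satisfy the functional equation with the factors above. The same functional equation holds for Asai $L$-functions \cite{BP}.
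\end{itemize}

\subsection{Local zeta integrals}
For $k\ge\ell$ put $H_k=G_\ell Z_{\ell k}\bar N_{\ell k}$, with $H_\ell=G_\ell$. Extend $\omega_\ell$ to a representation $\nu$ of $H_k$ as follows. For $z\in Z_{\ell k}$ put $\nu(z)=\psi(z)$. For $\bar n\in\bar N_{\ell k}$ put $\nu(\bar n)=\psi(t)\omega(x)$, where
\begin{equation}\label{nbar}
\bar n^{-1}e_{\ell+1}\equiv e_{\ell+1}+x+\bigl(t+\tfrac12\la x,x\ra\bigr)f_{\ell+1}\pmod{X^*_{\ell+1,k}},\qquad x\in V_\ell,\ t\in F.
\end{equation}
Define representations of $G_k$ by
\[
S_k=\pi\otimes\omega_\ell\quad(k\le\ell),\qquad S_k=\mathrm{ind}_{H_k}^{G_k}(\pi\otimes\nu)\quad(k\ge\ell),
\]
with compact or Schwartz induction. For $j\ge\ell$ let $D_j$ be the dual of $S_j$. For $j<\ell$ let $D_j$ be the space of linear forms $\beta$ on $S_j$ such that
\[
\beta(nz\,\omega(x)\xi)=\psi(z)\psi_E(\la f_\ell,x\ra)\beta(\xi),\qquad n\in N_{j\ell},\ z\in Z_{j\ell},\ x\in X_{j\ell}.
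\]
The condition on $x$ says that $\beta$ factors through $\phi\mapsto\phi(f_\ell)$.

A \emph{Fourier--Jacobi functional} for $(\pi,\sigma)$ is a $G_j$-invariant form $b$ on $S_j\otimes\sigma$ such that $b(\cdot\otimes u)\in D_j$ for all $u\in\sigma$. For $j\ge\ell$ we identify $b$ with an $H_j$-invariant form on $\pi\otimes\nu\otimes\sigma$, by Frobenius reciprocity. This is the notion of \cite{GGP}. For irreducible $\pi$ and $\sigma$, it is unique up to a scalar \cite{Su,GGP,Li,LS}.

The notion is symmetric. If $j>\ell$, then $u\otimes\phi\otimes v\mapsto b(v\otimes\phi(e_{\ell+1})\otimes u)$ is a form on $\sigma\otimes\omega_j\otimes\pi$. It satisfies the definition with $\pi$ and $\sigma$ exchanged, and with $(-f_j,\dots,-f_{\ell+1})$ in place of $(e_{j+1},\dots,e_\ell)$.

Let $k=j+n$. For $\xi\in S_k$, define $\xi|_j\in S_j$ to be $\xi$ if $k\le\ell$, to be $\xi(1)$ if $j\le\ell<k$, and to be $\xi|_{G_j}$ if $j>\ell$. For $\beta\in D_j$ put
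\[
T_{jk}\beta(\xi)=\int_{N_{j\ell}\bs N_{jk}N_{k\ell}}\beta\bigl((n\xi)|_j\bigr)\,dn .
\]

\begin{lemma}\label{est}
The integral converges absolutely. It defines an element of $D_k$ which is $N_{jk}$-invariant and $(Z_{jk},\psi)$-equivariant. Let $t=\mathrm{diag}(t_i)\in\GL(X_{jk})$. If $F$ is $p$-adic, the integrand has compact support, and $T_{jk}\beta(t\xi)=0$ unless the $t_i$ lie in a bounded set depending on $\xi$. If $F$ is archimedean, there is $C$ such that for every $A$,
\[
|T_{jk}\beta(t\xi)|\le p_A(\xi)\,|\det t|^{-C}\prod_i(1+\|t_i\|)^{-A}
\]
with a continuous seminorm $p_A$. The same holds for Banach-valued $\beta$.
\end{lemma}
\begin{proof}
The group $Z_{jk}$, and also $Z_{k\ell}$ if $k<\ell$, normalizes the domain. If $j<\ell<k$, the entry $z_{\ell,\ell+1}$ acts in $\nu$ by $\omega(-z_{\ell,\ell+1}e_\ell)$. This gives the equivariance.

If $k=\ell$ there is no integration. If $k>\ell$ the integral converges because $H_kG_jN_{jk}$ is closed in $G_k$. In both cases moderate growth bounds $T_{jk}\beta(t\xi)$ by a fixed power of the norm of $t$. Applying simple root vectors to $\xi$ multiplies it by the coordinates of $t_i/t_{i+1}$. To multiply it by the coordinates of $t_n$, use $\omega(Ee_\ell)$ if $k=\ell$, and multiply $\xi$ by the coordinates of $\la ge_k,f_k\ra$ if $k>\ell$. The estimate follows.

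If $k<\ell$, the domain is the lower unipotent block of $\GL(X_{j\ell})$. As in \cite{JPSS}, apply the case $k=\ell$ to the Iwasawa decomposition of $\sm{t&0\\y&1}$. In each simple factor, the product of the last $\ell-k$ diagonal entries dominates $\|y\|$. The other diagonal entries differ from the $t_i$ by at most powers of $1+\|y\|$. This gives convergence and the estimate. The $p$-adic statements follow in the same way, with small root subgroups in place of root vectors.
\end{proof}

For $\xi\in S_k$ and $f\in\tau\rtimes\sigma$, the local zeta integral is
\begin{equation}\label{zeta}
\cL_\tau b(\xi\otimes f)=\int_{G_jZ_{jk}N_{jk}\bs G_k}T_{jk}b\bigl(g\xi\otimes\lambda f(g)\bigr)\,dg .
\end{equation}
We often absorb $s$ into $\tau$, and write $\re\tau\gg0$ for $\re s\gg0$. If $F$ is archimedean, Lemma~\ref{est} shows that \eqref{zeta} converges for $\re\tau\gg0$. It is a Fourier--Jacobi functional for $(\pi,\tau\rtimes\sigma)$. We write $\cL'$ for the same operation with $\pi$ and $\sigma$ exchanged.

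If $F$ is $p$-adic, with residue field of order $q$, we first read such integrals as formal Laurent series in $q^{-s}$. Each coefficient is the integral of a compactly supported function. The words ``for $\re\tau\gg0$'' then refer to these series, for which Fubini's theorem is automatic. The series will be shown to be rational, hence convergent.

We record two cases. If $j\ge\ell$, then $H_k=\bar N_{jk}Z_{jk}H_j$, and Frobenius reciprocity turns \eqref{zeta} into
\begin{equation}\label{jacq}
\cL_\tau b(\xi\otimes f)=\int_{\bar N_{jk}}b\bigl(\nu(\bar n)\xi\otimes\lambda f(\bar n)\bigr)\,d\bar n,\qquad \xi\in\pi\otimes\nu .
\end{equation}
If $r=\ell-j\ge1$ and $\tau=\chi$ is a character, then $\cL_\chi b(\xi\otimes f)$ is the integral of $\Lambda_\chi(g\xi\otimes f(g))$ over $P_{jk}\bs G_k$, where
\begin{equation}\label{mellin}
\Lambda_\chi(\xi\otimes u)=\int_{E^\times}\int_{E^{r-1}}b\bigl(\sm{t&0\\y&1}\xi\otimes u\bigr)\chi(t)|t|^{-\frac{\dim V_j+1}2-r+1}\,dy\,d^\times t .
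\end{equation}

\section{Main Theorem}\label{s:main}
Let $\pi$ and $\sigma$ be irreducible, let $b\ne0$, and let $\tau$ be irreducible and generic. By Proposition~\ref{cont}, $\cL_{\tau_s}b$ has a non-zero meromorphic continuation. The representation $\tau_s\rtimes\sigma$ is irreducible for $s$ outside a countable set. Uniqueness therefore gives a meromorphic function $c$ such that
\[
\cL_{\tau^*_{-s}}b\circ M(\tau_s)=c(\pi,\sigma,\tau_s)\,\cL_{\tau_s}b .
\]
We define the Rankin--Selberg factor $\Gamma_\sigma(s,\pi\times\tau)=\Gamma_\sigma(s,\pi\times\tau,\Upsilon,\psi)$ by
\begin{equation}\label{Gamma}
c(\pi,\sigma,\tau_s)=\kappa\,\frac{\Gamma_\sigma(s+\frac12,\pi\times\tau)}{\gamma(s,\sigma^\vee\times\tau)\,\gamma(2s,\tau,\mathrm{As}\otimes\eta^d)} .
\end{equation}

\begin{theorem}\label{main}
Let $V_0$, $\ell$, $j$ and $n$ be arbitrary.
\begin{enumerate}
\item (Continuation) $\cL_{\tau_s}b$ extends to a non-zero meromorphic family of Fourier--Jacobi functionals. It is rational in $q^{-s}$ if $F$ is $p$-adic.
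\item (Explicit formula) $\Gamma_\sigma(s,\pi\times\tau)=\gamma(s,\pi\times\tau\Upsilon)$.
\end{enumerate}
\end{theorem}

In particular $\Gamma_\sigma$ has all the usual properties of Galois factors: multiplicativity, the functional equation, the unramified and archimedean formulas, and the dependence on $\psi(a\,\cdot)$ for every $a\in F^\times$.

\begin{Remark}
Let $V_j=0$. The cases $n>\ell$, $n=\ell$, $n<\ell$ of \eqref{zeta} are the three integrals of \cite{Mo}, up to the shift of $s$ by $\frac12$, the inversion of $\psi$ and $\Upsilon$, and translation of the vectors. The operator in \cite{Mo} is normalized so that the factor for $\ell=0$ is $1$. Dividing by our factor for $\ell=0$ leaves the sign $\omega_\pi(-1)^n\omega_\tau(-1)^\ell\eta(-1)^{\ell n}$. The last term, which is trivial in the split case, does not appear in \cite{Mo}. No result of that paper is used below.
\end{Remark}

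\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to show that $\pi\otimes\omega_\ell$ has a non-zero map to a representation of finite length. For then it has one to an irreducible $\sigma^\vee$, and we may take $j=\ell$.

In the split case $\omega_\ell$ has a one-dimensional quotient, and we are done. Otherwise embed $\pi$ in $\rho\rtimes\pi_0$, with $\rho$ and $\pi_0$ irreducible and the coefficients of $\pi_0$ compactly supported. Let $\omega'$ be the Weil representation of the group of $\pi_0$. Products of coefficients give a non-zero map from $\pi_0\otimes\omega'$ to the compactly supported functions on that group. Hence there is a non-zero map to some irreducible $\pi_1$. Evaluation at $0$ and Frobenius reciprocity now give a non-zero map $\pi\otimes\omega_\ell\to\rho\Upsilon|\det|^{1/2}\rtimes\pi_1$.
\end{proof}

\section{Proof of multiplicativity}\label{s:mult}
\begin{proposition}\label{trans}
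We have $\cL_{\tau_1}\cL_{\tau_2}b=\cL_{\tau_1\times\tau_2}b$.
\end{proposition}
\begin{proof}
Let $\tau_2$ and $\tau_1$ be representations of $\GL(X_{jm})$ and $\GL(X_{mk})$. Put $Y=N_{mk}\cap\GL(X_{jk})$, so that $N_{jm}N_{mk}=N_{jk}Y$. Then
\[
T_{mk}T_{jm}\beta(\xi)=\int_YT_{jk}\beta(y\xi)\,dy,
\]
because both sides integrate $\beta((n\xi)|_j)$ over $N_{j\ell}\bs N_{jm}N_{mk}N_{k\ell}$. The Banach-valued form of Lemma~\ref{est} justifies this. It also lets us move $T_{mk}$ inside the integral defining $\cL_{\tau_2}b$. The section $f$ is left $Y$-invariant, so $\cL_{\tau_1}\cL_{\tau_2}b(\xi\otimes f)$ equals
\[
\int_{G_jZ_{jm}Z_{mk}N_{jk}\bs G_k}T_{jk}b\bigl(g\xi\otimes(\lambda_1\otimes\lambda_2)f(g)\bigr)\,dg .
\]
Integrating first over $Z_{jm}Z_{mk}\bs Z_{jk}$ produces the Jacquet integral, and we obtain $\cL_{\tau_1\times\tau_2}b$.

Let $s_1,s_2$ be the twists. In the $p$-adic case this is an identity of formal series. In the archimedean case the last display converges absolutely if we fix $\re(s_1-s_2)\gg0$ and then take $\re s_2\gg0$. For such $s_2$, the outer integral $\cL_{\tau_1}$ is a Mellin transform in $s_1$. It converges at the given point and for $\re s_1\gg0$, hence in between. So the identity is compatible with analytic continuation.
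\end{proof}

Let $m(\tau_1,\tau_2):\tau_1\times\tau_2\to\tau_2\times\tau_1$ be the standard operator formed with the element
\[
v_{n_1,n_2}:\quad e_i\mapsto(-1)^{n_2}e_{i+n_2}\ \ (i\le n_1),\qquad e_{n_1+i}\mapsto e_i .
\]
For this representative, Shahidi's formula \cite{Sh84,Sh85} reads
\begin{equation}\label{loccoef}
\lambda\circ m(\tau_1,\tau_2)=\gamma(0,\tau_1\times\tau_2^\vee)^{-1}\lambda .
\end{equation}
In the rest of this section, $\rho$ is a character of $E^\times$ in general position.

\begin{proposition}\label{M1}
\begin{enumerate}
\item If $\tau$ is a quotient of $\tau_1\times\dots\times\tau_m$, then $\Gamma_\sigma(s,\pi\times\tau)=\prod_i\Gamma_\sigma(s,\pi\times\tau_i)$.
\item We have $\Gamma_{\rho\rtimes\sigma}(s,\pi\times\tau)=\Gamma_\sigma(s,\pi\times\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $w_n=w_{j,j+n}$. Evaluation on the basis gives $w_{n_1+n_2}=w_{n_2}v_{n_1,n_2}w_{n_1}$. Hence $M(\tau_1\times\tau_2)=M(\tau_1)\,m(\tau_1,\tau_2^*)\,M(\tau_2)$. By Proposition~\ref{trans} and \eqref{loccoef},
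\[
c(\pi,\sigma,\tau_1\times\tau_2)=c(\pi,\sigma,\tau_1)\,c(\pi,\sigma,\tau_2)\,\gamma(0,\tau_1\times\bar\tau_2)^{-1}.
\]
The Asai factor of $\tau_1\times\tau_2$ is the product of those of $\tau_1$ and $\tau_2$ with $\epsilon^{n_1n_2}\gamma(0,\tau_1\times\bar\tau_2)$. By \eqref{kappa}, this proves (1) for $\tau_i$ in general position. For $\re s\gg0$, both $\cL$ and $M$ are holomorphic in the twists of the $\tau_i$. So the functional equation specializes to all twists, and it passes to the quotient $\tau$.

For (2), use the functional $\cL_\rho b$. The element $v_{n,1}w_nv_{1,n}$ is $w_{j+1,j+n+1}$ multiplied on the left by $\mathrm{diag}((-1)^n,-1_n)$. So the operator for $\tau\rtimes(\rho\rtimes\sigma)$ is $\rho(-1)^n\omega_\tau(-1)\,m(\rho,\tau^*)M(\tau)m(\tau,\rho)$. Therefore
\[
c(\pi,\rho\rtimes\sigma,\tau)=\frac{\rho(-1)^n\omega_\tau(-1)\,c(\pi,\sigma,\tau)}{\gamma(0,\rho^{-1}\times\tau)\,\gamma(0,\bar\rho\times\tau)},
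\]
which is (2).
\end{proof}

\begin{proposition}\label{M2}
If $j>\ell$ and $\chi$ is a character, then
\[
\Gamma_\sigma(s,(\rho\rtimes\pi)\times\chi)=\gamma(s,\rho\chi\Upsilon)\,\gamma(s,\rho^*\chi\Upsilon)\,\Gamma_\sigma(s,\pi\times\chi).
\]
\end{proposition}
\begin{proof}
Put $r=j-\ell$, $x_a=-f_{j+1-a}$ and $x_a^*=e_{j+1-a}$ for $0\le a\le r$. Let $X$ be the span of the $x_a$. We number rows and columns in $\GL(X)=\GL_{r+1}(E)$ from $0$, and write $E_{ab}$ for the matrix units. Let $\varsigma$ exchange $x_0$ and $x_1$. In $\cL_\chi\cL'_\rho b$, the representation $\rho\rtimes\pi$ lives on $G'=\mathrm U(V_\ell+Ex_1+Ex_1^*)$. In $\cL'_\rho\cL_\chi b$, it lives on $\varsigma G'\varsigma^{-1}$. We claim that
\begin{equation}\label{comm}
(\cL'_\rho\cL_\chi b)\circ\varsigma=\rho(-1)\,\gamma(\tfrac12,\chi^*\rho\Upsilon)^{-1}\,\cL_\chi\cL'_\rho b .
\end{equation}
Applied to $\chi$ and to $\chi^*$, this gives
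\[
\frac{c(\rho\rtimes\pi,\sigma,\chi)}{c(\pi,\sigma,\chi)}=\frac{\gamma(\frac12,\chi\rho\Upsilon)}{\gamma(\frac12,\chi^*\rho\Upsilon)}=\chi\rho\Upsilon(-1)\,\gamma(\tfrac12,\rho\chi\Upsilon)\,\gamma(\tfrac12,\rho^*\chi\Upsilon).
\]
The constant $\kappa$ also changes by $\chi\rho\Upsilon(-1)$, so the proposition follows.

By uniqueness, it suffices to test \eqref{comm} on sections $f\in\chi\rtimes\sigma$ with compact support in the open cell $\bar N_{j,j+1}$. The group $G'$ preserves this class. So we need only compare the inner integrals \eqref{mellin}. Fix $\phi\in\omega_{j+1}$ and $v\in\pi$. We have $\bar N_{j,j+1}=N^0\{u(c):c\in E^r\}$, where $N^0=\bar N_{j,j+1}\cap N_X$ and $u(c)=\sm{1&c\\0&1_r}$. For $a\in\GL(X)$ put
\[
\Psi(a)=\int_{N^0}b\bigl(v\otimes(\omega(a)\phi)(x_r^*)\otimes f(na)\bigr)\,dn .
\]
We may regard this as an integral over $(N_X\cap P_{j,j+1})\bs N_X$. It has three properties.
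\begin{itemize}
\item[(a)] $\Psi(\mathrm{diag}(t,1_r)a)=\chi^*\Upsilon(t)|t|^{d/2+1}\Psi(a)$. Indeed $f$, $dn$ and $\omega$ contribute the exponents $-(d+2r+1)/2$, $d+r+1$ and $1/2$.
\item[(b)] $\Psi(za)=\psi(z)\Psi(a)$ for upper unipotent $z$ in the lower right block $\GL_r$.
\item[(c)] The element $\bar u=1+E_{10}$ lies in $N_{j,j+1}$. If $r\ge2$ it fixes $x_r^*$, so $\Psi(\bar ua)=\Psi(a)$. If $r=1$, then $\Psi(\bar ua)$ is obtained by replacing $(\omega(a)\phi)(x_1^*)$ by $(\omega(na)\phi)(x_0^*+x_1^*)$.
\end{itemize}
Put $z(c)=1-\sum_{i\ge2}c_iE_{1i}$, and for $y\in E^{r-1}$ put
\[
a(t,y,c)=\bar u\,z(c)\,\mathrm{diag}\bigl(1,\sm{t&0\\y&1_{r-1}}\bigr)\,u(c).
\]
By \eqref{jacq}, \eqref{mellin}, (b) and (c), the inner integrals of $(\cL'_\rho\cL_\chi b)\circ\varsigma$ and of $\cL_\chi\cL'_\rho b$ are $\int h\rho\,d^\times t$ and $\int g\rho\,d^\times t$, where
\begin{align*}
h(t)&=|t|^{-\frac{d+1}2-r}\int_{E^r}\int_{E^r}\Psi\bigl(\sm{t+cy&c\\y&1_r}\varsigma\bigr)\psi_E(-c_1)\,dc\,dy,\\
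g(t)&=|t|^{-\frac{d+1}2-r}\int_{E^r}\int_{E^{r-1}}\Psi(a(t,y,c))\,dy\,dc .
\end{align*}
In $g$, one factor $|t|^{-1}$ comes from conjugating $N^0$. Matrix multiplication gives
\[
\sm{t+cy&c\\y&1_r}\varsigma=\mathrm{diag}(c_1,1_r)\;a\bigl(-t/c_1,\ (y_2,\dots,y_r),\ c_1^{-1}(t+cy,c_2,\dots,c_r)\bigr).
\]
Take the last argument as a new variable in place of $(y_1,c_2,\dots,c_r)$. The Jacobian is $|c_1|^{r-1}$. By (a),
\[
h(t)=\int_E\chi^*\Upsilon(c)|c|^{-1/2}\psi_E(-c)\,g(-t/c)\,dc .
\]

Because of the support of $f$, the function $g$ is smooth and independent of $\chi$. It satisfies the estimate of Lemma~\ref{est}, also with absolute values inside; for $p$-adic $F$ use the proof of Lemma~\ref{A1}. So the computation is valid for $\re\chi\gg0$.

Put $g_1(c)=\chi^*\Upsilon(c)|c|^{-1/2}g(-1/c)$. Then $h(t)=\chi^*\Upsilon(t)|t|^{1/2}\hat g_1(-t)$. The function $g_1$ is bounded and integrable, and it vanishes to infinite order off $E^\times$. The function $\hat g_1$ is bounded, and it decreases rapidly by Lemma~\ref{est} applied to $h$. Tate's functional equation therefore applies. For $\re\rho\gg0$ it gives $\int h\rho=\rho(-1)\gamma(\frac12,\chi^*\rho\Upsilon)^{-1}\int g\rho$. This is \eqref{comm}.
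\end{proof}

\section{Proof of the explicit formula for principal series}\label{s:one}
\subsection{The case $n=1$ and $j=\ell$}
Write $W=V_\ell$, $G=G_\ell$, $e=e_{\ell+1}$, $N=N_{\ell,\ell+1}$ and $J=G\bar N$. Let $W^-$ be $W$ with the opposite form. A \emph{frame} of a split space of dimension $2m$ is a basis $\mathbf x$ of an isotropic subspace of dimension $m$. The degenerate principal series consists of the smooth functions on frames such that
\[
\Phi(\mathbf xa)=\chi_{m/2}(\det a)^{-1}\Phi(\mathbf x),\qquad a\in\GL_m(E).
\]
Its standard intertwining operator has the kernel $\chi_{-m/2}(\det\la\mathbf x',\mathbf x\ra)$. Let $I(\chi)$ and $\mathbf I(\chi)$ be these series for $W\oplus W^-$ and for $V_{\ell+1}\oplus W^-$. Their base frames are a diagonal frame $\mathbf x_0=((v_a,v_a))_a$ and the frame $(\mathbf x_0,e)$. We write $\Phi(h)$ for the value of $\Phi$ at $h^{-1}$ times the base frame.

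Normalize the operator $A(\chi):I(\chi)\to I(\chi^*)$ by
\[
A(\chi)\Phi(h)=\int_G\Phi(gh)\,\chi_{-d/2}(\det(g^{-1}-1))\,dg .
\]
The doubling integral $Z_\pi(\Phi)=\int_G\Phi(g)\pi(g)\,dg$ converges for $\re\chi\gg0$ and continues meromorphically \cite{KR,LR}. We need this only for matrix coefficients that are finite under a maximal compact subgroup. One has $Z_\pi(A(\chi)\Phi)=k(\chi,\pi)Z_\pi(\Phi)$, with
\begin{equation}\label{doub}
k(\chi,\pi)=C_W\,\chi(-1)^d\,\omega_\pi(-1)\,\gamma(\tfrac12,\pi\times\chi)\prod_{i=0}^{d-1}\gamma_F(1-d+i,\chi\eta^i)^{-1}.
\end{equation}
Here $C_W\ne0$ is independent of $\chi$ and $\pi$. This is the functional equation of \cite{LR} (see \cite[\S10]{GI}), with the normalizing factor written out as in \cite[\S3]{KS}. The doubling factor equals the Galois factor by \cite{LR} and \cite[Theorem 2.5.1(3)]{CZ}. The constant $C_W$ will cancel.

For $g\in G$ with $g-1$ invertible, put $q_g(x)=\frac12\la(1+g)(1-g)^{-1}x,x\ra\in F$. The next lemma is a form of Howe's character formula \cite{Ho}. The integral is taken against matrix coefficients.

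\begin{lemma}\label{weyl}
$\displaystyle\int_W\psi(-q_g(x))\,\omega(-x)\,dx=\epsilon^d\,\Upsilon(\det W)\,\Upsilon_{1/2}(\det(g^{-1}-1))\,\omega(g)$.
\end{lemma}
\begin{proof}
Substitute $x=(1-g)y$. The left side becomes $|\det(1-g)|\,B_g$, where $B_g=\int_W\omega(gy)\omega(-y)\,dy$.

On the Weil representation of $W\oplus W^-$, let $\mathrm{ev}_{\mathbf x_0}$ be the natural pairing of $\omega$ with $\omega^\vee$. Put $\mathrm{ev}_{h^{-1}\mathbf x_0}=\mathrm{ev}_{\mathbf x_0}\circ\omega(h)$. If $\mathbf x$ is transversal to $\mathbf x_0$, then $\int_{E^d}\mathrm{ev}_{\mathbf x_0}\circ\omega(\mathbf xc)\,dc$ is invariant under the span of $\mathbf x$. It is therefore a multiple of $\mathrm{ev}_{\mathbf x}$. The Siegel radical acts transitively on the frames $\mathbf x$ with a given matrix $\la\mathbf x,\mathbf x_0\ra$. By homogeneity, the multiple is a constant times $\Upsilon_{-1/2}(\det\la\mathbf x,\mathbf x_0\ra)$. For $\mathbf x=g^{-1}\mathbf x_0$, this says that $B_g$ is a constant times $\Upsilon_{-1/2}(\det(g^{-1}-1))\omega(g)$.

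To find the constant, let $g\to1$ through scalars. Choose an orthogonal basis, with $\la v_i,v_i\ra=\delta_i$. Then $q_g(x)=\sum a_ix_i\bar x_i$, where $a_i=\frac12\delta_i(1+g)/(1-g)\to\infty$. By stationary phase, the left side is asymptotic to $|\det(1-g)|^{1/2}\prod_i\epsilon\,\eta(-a_i)$. Finally $\eta(-a_i)=\Upsilon(-a_i)$ is asymptotic to $\Upsilon(\delta_i)\Upsilon(g^{-1}-1)$.
\end{proof}

\begin{proposition}\label{minimal}
Theorem~\ref{main}(2) holds for $n=1$ and $j=\ell$.
\end{proposition}
\begin{proof}
Put $\theta=\chi_{-(d+1)/2}$. Let $\mathbf A:\mathbf I(\chi)\to\mathbf I(\chi^*)$ have the kernel $\theta(-\det\la\mathbf x',\mathbf x\ra/\det W)$. The group $J$ has a free open orbit through the base subspace, and we normalize $\mathbf A$ by the measure of $J$. Computing on $Jw=wNG$ and on $J$ gives two formulas:
\begin{align}
\mathbf A\Phi(h)&=\int_G\int_N\Phi(wngh)\,\theta(\det(g^{-1}-1))\,dn\,dg,\label{AA1}\\
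\mathbf A\Phi(h)&=\int_G\int_{\bar N}\Phi(g\bar nh)\,\theta\bigl(\det(g^{-1}-1)\,(t-q_g(x))\bigr)\,d\bar n\,dg .\label{AA2}
\end{align}
Here $\bar n$ has coordinates $(x,t)$ as in \eqref{nbar}. The argument of $\theta$ in \eqref{AA2} is the determinant of the map
\[
(v,c)\mapsto\bigl((g^{-1}-1)v+cx,\ \la g^{-1}v,x\ra+c(t+\tfrac12\la x,x\ra)\bigr)
\]
on $W\oplus E$, evaluated by the Schur complement.

Fix $u\in\sigma$, finite under a maximal compact subgroup. Define $f_\Phi\in\chi\rtimes\sigma$ by $f_\Phi(h)=\int_G\Phi(gh)\sigma(g)^{-1}u\,dg$. The function $g\mapsto\int_N\Phi(wngh)\,dn$ on $\mathrm U(W\oplus W^-)$ lies in $I(\chi_{-1/2})$. By \eqref{AA1}, its image under $A(\chi_{-1/2})$ is $g\mapsto\mathbf A\Phi(gh)$. The doubling functional equation gives
\begin{equation}\label{first}
f_{\mathbf A\Phi}=k(\chi_{-1/2},\sigma^\vee)\,M(\chi)f_\Phi ,
\end{equation}
first for $\re\chi\gg0$ and then by continuation.

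Next put $O_\Phi(g)=\int_{\bar N}\Phi(g\bar n)\nu(g\bar n)\,d\bar n$, an operator on $\omega$. The invariance of $b$ gives
\begin{equation}\label{second}
\cL_\chi b(v\otimes\phi\otimes f_\Phi)=\int_Gb\bigl(\pi(g)v\otimes O_\Phi(g)\phi\otimes u\bigr)\,dg .
\end{equation}
The underlying integral over $J$ converges for $\re\chi\gg0$. Indeed $g^{-1}$, $x$ and $t+\frac12\la x,x\ra$ occur among the Pl\"ucker coordinates of the frame.

Choose $\Phi_1\in C_c^\infty(G)$ and a rank one operator $O$ with Schwartz kernel. Choose a Schwartz function $\varphi$ on $F$ with $\int\varphi\psi=1$, whose Fourier transform has compact support in $F^\times$. Define $\Phi$ on $J$ by
\[
\Phi(g\bar n)=\Phi_1(g)\,\varphi(t)\,\mathrm{tr}\bigl(\omega(g)^{-1}O\,\omega(-x)\bigr),
\]
and extend it by zero. Then $O_\Phi=\Phi_1O$, by inversion of the Weyl transform.

Insert \eqref{AA2} into $O_{\mathbf A\Phi}$, with $\re\chi\gg0$. The convolution of $\theta|_F$ with $\varphi$ is a Schwartz function. Once it is performed, the remaining integrals converge absolutely. By Tate's functional equation,
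\[
\int_F\theta(t-q_g(x))\psi(-t)\,dt=\gamma_F(-d,\chi)^{-1}\psi(-q_g(x))
\]
in the sense of distributions. Lemma~\ref{weyl} evaluates the integral over $x$. Since $\theta\Upsilon_{1/2}=(\chi\Upsilon)_{-d/2}$, we obtain
\begin{equation}\label{third}
O_{\mathbf A\Phi}=\epsilon^d\,\Upsilon(\det W)\,\gamma_F(-d,\chi)^{-1}\,\bigl(A(\chi\Upsilon)\Phi_1\bigr)\,O .
\end{equation}
This identity continues to all $\chi$. To see this, note that $\mathbf A\Phi$ is fixed by convolution in $t$ with a Schwartz function whose Fourier transform vanishes near $0$. As for the Jacquet integral of $\mathrm{SL}_2(F)$, such a section is Schwartz in $t$, with polynomial bounds in $x$, locally uniformly in $\chi$. So the matrix coefficients of the left side are meromorphic.

Now let $\re\chi\ll0$, and apply \eqref{second} to $\Phi$ and to $\mathbf A\Phi$. For $\Phi$ its value is $b(\pi(\Phi_1)v\otimes O\phi\otimes u)$, which is non-zero for suitable data. Thus \eqref{first} and \eqref{third} give
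\[
c(\pi,\sigma,\chi)=\frac{\epsilon^d\,\Upsilon(\det W)}{\gamma_F(-d,\chi)}\cdot\frac{k(\chi\Upsilon,\pi)}{k(\chi_{-1/2},\sigma^\vee)} .
\]
By \eqref{doub}, the Tate factors in the last quotient telescope to $\gamma_F(-d,\chi)/\gamma_F(0,\chi\eta^d)$. Since $\epsilon^d\Upsilon(-1)^d=\epsilon^{-d}$, we obtain
\[
c(\pi,\sigma,\chi)=\kappa\,\frac{\gamma(\frac12,\pi\times\chi\Upsilon)}{\gamma(0,\sigma^\vee\times\chi)\,\gamma_F(0,\chi\eta^d)} .\qedhere
\]
\end{proof}

\begin{corollary}\label{ps}
Theorem~\ref{main}(2) holds whenever $\tau$ is a quotient of a principal series. In particular it holds if $F$ is archimedean.
\end{corollary}
\begin{proof}
By Proposition~\ref{M1}(1) we may assume that $n=1$. If $j<\ell$, increase $j$ by Proposition~\ref{M1}(2). If $j>\ell$, increase $\ell$ by Proposition~\ref{M2}. Then apply Proposition~\ref{minimal}.
\end{proof}

\subsection{The unramified case}
\begin{proposition}\label{unr}
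Let $j\ge\ell$. Suppose that $q$ is odd, all data are unramified, and the Satake exponents of $\pi,\sigma,\tau$ lie in $(-\frac12,\frac12)$. For spherical $\xi$ and $f$,
\[
\cL_{\tau_s}b(\xi\otimes f)=\frac{L(s+\frac12,\pi\times\tau\Upsilon)}{L(s+1,\sigma^\vee\times\tau)\,L(2s+1,\tau,\mathrm{As}\otimes\eta^d)}\;b(\xi\otimes\lambda f(1)).
\]
\end{proposition}
\begin{proof}
First let $\tau=\chi$ be a character. Let $y(\chi_s)$ be the left side divided by the quotient of $L$-factors. By \eqref{jacq}, it is a power series in $q^{-s}$ with constant term $b(\xi\otimes f(1))$. By Lemma~\ref{A3} and the bound on the exponents, it has no pole in $\re s\ge0$. The same holds for $\chi^*$. Corollary~\ref{ps} and the Gindikin--Karpelevich formula give $y(\chi_s)=y(\chi^*_{-s})$. Hence $y$ has no pole on the $q^{-s}$-sphere, and it is constant.

In general $\tau=\chi_1\times\dots\times\chi_n$. Perturb the $\chi_i$ into general position, and apply Proposition~\ref{trans} and the first case $n$ times. We obtain the required quotient times $\prod_{a<a'}L(1,\chi_a\chi_{a'}^{-1})^{-1}$. By the Casselman--Shalika formula, this product is the Jacquet integral of the spherical vector. Now specialize the $\chi_i$.
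\end{proof}

\section{Proof of the explicit formula in general}\label{s:glob}
Let $F$ be $p$-adic. By Proposition~\ref{M1}(2) we may assume that $j\ge\ell$. Put $k=j+n$ and
\[
\mathbf G=G_\ell\times G_j\times\GL_n(E),\qquad \mathbf H=H_j\times Z_{jk}.
\]
We embed $\mathbf H$ in $\mathbf G$ using the projection $H_j\to G_\ell$.

\subsection{A universal identity}\label{univ}
Let $\mathbf P=\pi^u\otimes\sigma^u\otimes\tau^u$ be Bernstein's progenerator of the block of $\pi\otimes\sigma\otimes\tau$ \cite[VI.10]{Re}. It is induced from a cuspidal datum twisted by the universal unramified character. The centre $\mathfrak z$ of the block is the ring of invariants of a finite group in the coordinate ring $B$ of the torus of twists. Put
\[
\mathcal M=(\mathbf P\otimes\nu\otimes\psi)_{\mathbf H},\qquad \mathsf X=q^{-s}.
\]
In \eqref{jacq}, replace $b$ and $\lambda$ by the projection to $\mathcal M$. This defines series $\cL$ for $\tau^u_s$ and $\cL^*$ for $(\tau^u_s)^*$, with values in $\mathcal M((\mathsf X))$ and $\mathcal M((\mathsf X^{-1}))$. Let $c_0$ be the factor in Theorem~\ref{intro}. By (G1) it is a rational function of $\mathsf X$ over $\mathfrak z$.

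There is $Q\in\mathfrak z[\mathsf X^{\pm1}]$ which clears the denominators of $\cL$, $\cL^*$, $M$ and $c_0$, and whose specialization at every point of $\operatorname{Spec}\mathfrak z$ is non-zero. For $\cL$ and $\cL^*$ this follows from Lemma~\ref{A3}, because the Bernstein centres of Levi subgroups are finite over $\mathfrak z$. For $M$ it follows from the factorization into rank one operators \cite[IV]{Wa}, and for $c_0$ from (G1). In these two cases the denominator is a product of factors $1-a\mathsf X^m$ with $a\in B^\times$ and $m\neq0$, and we multiply together its conjugates under the finite group.

Hence, for $\xi\in\pi^u\otimes\nu$ and a flat section $f$,
\[
\Delta=Q^2\bigl(\cL^*(\xi\otimes Mf)-c_0\,\cL(\xi\otimes f)\bigr)\in\mathcal M[\mathsf X^{\pm1}].
\]
Every irreducible representation in the block is a quotient of $\mathbf P$. So it suffices to prove that $\Delta=0$.

\subsection{A global identity}
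Choose a quadratic extension $L/K$ of number fields which is $E/F$ at a place $v_0$ and $\mathbb C/\mathbb R$ at some real place. By weak approximation, globalize $V_\ell$ to a space which is definite at that real place. It is anisotropic, so the automorphic quotients of $H_j$, $H_k$ and $\mathbf H$ are compact.

We may assume that $\Upsilon$ and $\psi$ are components of global characters. If $E$ is a field, $\Upsilon$ can be globalized because $E^\times/F^\times$ is compact. If $E$ is split, a change of $\Upsilon$ amounts to a twist of $\pi$ on both sides of the theorem. We can globalize $\psi(u^2\,\cdot)$ for some $u\in F^\times$ as close to $1$ as we wish. Conjugation by $e_{\ell+i}\mapsto u^{2i-1}e_{\ell+i}$ carries the data for $\psi$ to the data for this character. It changes $w$ by a central power of $u$ in $\GL_n(E)$. For $u$ near $1$, neither this change nor that of $\psi$ affects $c$ or $c_0$.

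\begin{lemma}\label{global}
Let $\Pi\otimes\Sigma\otimes\mathcal T$ be a unitary cuspidal representation of $\mathbf G(\mathbb A)$, with $\Pi$ and $\Sigma$ supercuspidal at a split place. Suppose that the Fourier--Jacobi period of $\Pi\otimes\Sigma$ is non-zero. If Theorem~\ref{main} holds for its components at all $v\ne v_0$, then it holds at $v_0$.
\end{lemma}
\begin{proof}
Form the Eisenstein series of $f\in\mathcal T_s\rtimes\Sigma$. Integrate it over the compact space $H_k(K)\bs H_k(\mathbb A)$ against a form in $\Pi$ and a theta series. For $\re s\gg0$ we unfold by Lemma~\ref{A2}. Orbits of type (ii) contribute zero. There are none of type (iii), since $V_\ell$ is anisotropic. The open orbit gives the adelic integral \eqref{jacq}, where $b$ is the period of $\Pi\otimes\Sigma$ and $\lambda$ is the Whittaker period of $\mathcal T$. By local uniqueness, this integral is an Euler product.

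Let $S$ be a large finite set of places. Apply the functional equation of the Eisenstein series, and use Proposition~\ref{unr} and the Gindikin--Karpelevich formula outside $S$. We find
\[
\prod_{v\in S}c_v=\frac{L^S(\frac12+s,\Pi\times\mathcal T\Upsilon)}{L^S(\frac12-s,\Pi\times\mathcal T^*\Upsilon)}\cdot\frac{L^S(1-s,\Sigma^\vee\times\mathcal T^*)}{L^S(s,\Sigma^\vee\times\mathcal T)}\cdot\frac{L^S(1-2s,\mathcal T^*,\mathrm{As}\otimes\eta^d)}{L^S(2s,\mathcal T,\mathrm{As}\otimes\eta^d)} .
\]
We have $\prod_v\kappa_v=1$. So by (G2) the right side is $\prod_{v\in S}c_{0,v}$. Cancel the factors at $v\neq v_0$.
\end{proof}

\subsection{Poincar\'e series}
We prove that $\Delta=0$ in two rounds: first for supercuspidal $\tau$, and then for all $\tau$.

Suppose that $\Delta$ has a non-zero coefficient. Since $\mathbf P$ is finitely generated and projective, it is a direct summand of some $C_c^\infty(\mathbf G)^m$. So $\mathcal M$ embeds in a sum of $m$ copies of $\mathrm{ind}_{\mathbf H}^{\mathbf G}(\nu\otimes\psi)$. Let $\xi_{v_0}\neq0$ be a coordinate of our coefficient. A vector $x$ in a representation of $\mathbf G$ defines a morphism from $C_c^\infty(\mathbf G)$ to that representation. Hence
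\begin{equation}\label{vanish}
\int_{\mathbf H\bs\mathbf G}(b'\otimes\lambda')\bigl(gx\otimes\xi_{v_0}(g)\bigr)\,dg=0
\end{equation}
for every vector $x$ in an irreducible representation, with functionals $b'$ and $\lambda'$, for which the theorem holds.

Fix a split finite place $v_1\ne v_0$. Every pair of generic representations of the general linear groups at $v_1$ has a non-zero Fourier--Jacobi functional \cite[\S1.3]{Li}. So the compact induction at $v_1$ contains $\xi_{v_1}\ne0$ in a supercuspidal block of $G_\ell\times G_j$. With respect to $\GL_n$, choose $\xi_{v_1}$ spherical in the first round, and in a supercuspidal block in the second. At the other finite places choose $\xi_v\ne0$ spherical for $\GL_n$, and standard almost everywhere. Consider
\[
\mathcal P(g)=\sum_{\delta\in\mathbf H(K)\bs\mathbf G(K)}\vartheta(\xi(\delta g)),\qquad \xi=\textstyle\bigotimes_v\xi_v,
\]
where $\vartheta$ is the theta functional and $\xi_\infty$ is chosen as follows.

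Take a finite adelic point $g_f$ with $\xi_f(g_f)\ne0$. This Schwartz function is non-zero at some rational point. For $\phi_\infty$ concentrated near that point, $\vartheta(\xi_f(g_f)\otimes\phi_\infty)\ne0$. Choose $\xi_\infty$ with $\xi_\infty(1)=\phi_\infty$ and with small compact support modulo $\mathbf H$. The variety $\mathbf H\bs\mathbf G$ is quasi-affine, so its rational points are discrete. Thus only the trivial coset contributes to $\mathcal P(g_f)$, and $\mathcal P\ne0$.

The function $\mathcal P$ is smooth and compactly supported modulo $\mathbf G(K)$. It is cuspidal, because for each factor of $\mathbf G$, one of $\xi_{v_0},\xi_{v_1}$ lies in a supercuspidal block. So it pairs non-trivially with a factorizable vector in some unitary cuspidal $\Pi\otimes\Sigma\otimes\mathcal T$. Unfolding the pairing shows that the period is non-zero and that \eqref{vanish} fails for the component at $v_0$. It also shows that the other finite components have the properties imposed on the $\xi_v$.

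At each $v\neq v_0$, either $\mathcal T_v$ is a quotient of a principal series, or we are in the second round and $\mathcal T_v$ is supercuspidal. The theorem holds at $v$, by Corollary~\ref{ps} or by the first round. By Lemma~\ref{global} it holds at $v_0$, and so does \eqref{vanish}. This contradiction proves Theorem~\ref{main}. \qed

\appendix
\section{Meromorphic continuation}
We allow parameters. A \emph{family} consists of representations $\pi_z$ and $\sigma_z$, and a meromorphic Fourier--Jacobi functional $b_z\ne0$. Here $\pi_z$ and $\sigma_z$ are induced from fixed irreducible representations, and each general linear factor has its own twist $z_i$. They are irreducible for $z$ in general position. For $p$-adic $F$, meromorphic means rational.

\begin{proposition}\label{cont}
For a family $b_z$ and an irreducible generic $\tau$, the integral $\cL_{\tau_s}b_z$ is meromorphic in $(s,z)$ and non-zero.
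\end{proposition}

The proof uses only Section~\ref{s:not}, Proposition~\ref{trans} and \eqref{loccoef}. We omit $z$ from the notation.

\begin{lemma}\label{A1}
The proposition holds for $j<\ell$ and $n=1$. If $F$ is $p$-adic, every value of $b$ is a value of $\cL_{\chi_s}b$ at data independent of $b$ and $s$.
\end{lemma}
\begin{proof}
It suffices to continue $\Lambda_\chi$ in \eqref{mellin}. Fix a simple factor $E_\alpha$. Let $N_\alpha$ be the radical of the stabilizer of $E_\alpha e_{j+1}$ in $G_\ell$. Put $W(t,\xi)=b(\mathrm{diag}(t,1)\xi\otimes u)$.

Let $F$ be $p$-adic. The variable $y$ stays in a fixed compact set, so we need only treat $W$. If $v$ maps to zero in $\pi_{N_\alpha}$, the equivariance of $b$ gives $W(t,v\otimes\phi)=0$ for small $t_\alpha$. The uniformizer of $E_\alpha$ satisfies a polynomial equation on $\pi_{N_\alpha}$, and $\phi$ is locally constant. So $W$ satisfies a linear recurrence as $t_\alpha\to0$, and $\Lambda_\chi$ is rational.

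Let $F$ be archimedean, and let $\mathsf h$ be the infinitesimal generator of $\mathbb R_{>0}\subset E_\alpha^\times$. By the Harish-Chandra homomorphism, $P(\mathsf h)$ acts on $\pi$ as an element of $\mathfrak n_\alpha U(\mathfrak g)$, for some monic $P$ with coefficients polynomial in $z$. Let $U\in\mathfrak n_\alpha$. By equivariance, $W(t,Uv\otimes\phi)$ is a sum of terms $\mu(t)W(t,v\otimes D\phi)$. Here $D$ is a differential operator, and $\mu$ is a monomial in the algebra maps $E\to\mathbb C$ which vanishes at $t_\alpha=0$. The same holds for $W(t,v\otimes(\mathsf h-c)\phi)$, where $c$ is the derivative of $\Upsilon_{1/2}$. Consequently
\[
P(\partial_{\mathsf h}-c)W(t,\xi)=\sum_i\mu_i(t)W(t,D_i\xi).
\]
Moving $D_i$ past $\sm{1&0\\y&1}$ introduces polynomials in $y$. These do not change the domain of convergence, so we allow them in \eqref{mellin}. Now integrate by parts. A non-zero polynomial in $s$ times any such integral for $\chi$ becomes a sum of such integrals for the $\chi\mu_i$. Repeating this for all $\alpha$ gives the continuation.

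For the remaining assertions, sections with small support reduce us to $\Lambda_\chi$. Write $y=(y_2,\dots,y_r)$. Applying $\omega(ce_{j+1})$ to $\xi$ multiplies the integrand by $\psi_E(-cy_r)$. On $y_r=0$, applying $1+cE_{1r}$ multiplies it by $\psi_E(cy_{r-1})$. We continue in this way down to $\psi_E(\pm ct)$. By Fourier inversion, $\Lambda_\chi=0$ implies $b=0$. For $p$-adic $F$, average over these groups in the reverse order. This cuts the integral down to a neighbourhood of $(t,y)=(1,0)$ on which the integrand is constant.
\end{proof}

Now let $j\ge\ell$. Identify $P_{jk}\bs G_k$ with the set of isotropic subspaces $X$ of dimension $n$. The next lemma also holds over number fields.

\begin{lemma}\label{A2}
Every $H_k$-orbit contains an $X$ of one of the following types.
\begin{itemize}
\item[(i)] $X=X_{jk}$. This orbit is open, with stabilizer $Z_{jk}H_j$.
\item[(ii)] A root subgroup of $H_k\cap N_X$ acts on $\pi\otimes\nu$ by a non-trivial character.
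\item[(iii)] For some $\alpha$ and some $a<n$, the component $X_\alpha$ is spanned by a non-zero $X'\subset V_\ell$ and the components of $e_{k-a+1},\dots,e_k$.
\end{itemize}
\end{lemma}
\begin{proof}
Use the Bruhat decomposition for the parabolic subgroup $(E^\times)^{k-\ell}H_k$. We may assume that $X$ is spanned by $X\cap V_\ell$ and components of vectors in the list
\[
f_k,\dots,f_{\ell+1},\ e_{\ell+1},\dots,e_k .
\]
The torus fixes such an $X$, so these also represent the $H_k$-orbits. In each component, give a vector of the list weight $1$ if it lies in $X$, weight $-1$ if it lies outside $X^\perp$, and weight $0$ otherwise. If the weight drops between two neighbours, their root subgroup gives (ii). Otherwise the vectors in $X$ form a final segment of length at most $n\le k-\ell$. This gives (i) or (iii).
\end{proof}

In case (iii), let $\zeta$ be a uniformizer of $E_\alpha$, regarded as a central element of $\GL(X')$. Let $\mathsf T$ be its action on the tensor product of the normalized Jacquet modules of $\pi$ and $\tau$ along the stabilizers of $X'$.

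\begin{lemma}\label{A3}
Let $F$ be $p$-adic and $j\ge\ell$, and let $\pi,\sigma,\tau$ be smooth. For each orbit of type (iii), suppose given a monic $p$ with $p(\mathsf T)=0$. Its coefficients may lie in the Bernstein centre. Then the product of the $p(\Upsilon_{s+1/2}(\det\zeta)^{-1})$ clears the denominators of $\cL_{\tau_s}b$.
\end{lemma}
\begin{proof}
Filter $\tau_s\rtimes\sigma$ by the orbits, over $\mathbb C[q^{\pm s}]$. Sections supported in the open orbit give Laurent polynomials. Coinvariants are right exact. So it suffices to annihilate the $H_k$-coinvariants of each other graded piece tensored with $\pi\otimes\nu$. These are
\[
\bigl(\delta_{P_X}^{1/2}\delta_{H_k\cap P_X}^{-1}\otimes\tau_s\otimes\sigma\otimes\pi\otimes\nu\bigr)_{H_k\cap P_X},
\]
where $P_X$ is the stabilizer of $X$. They vanish for type (ii).

Consider type (iii). The root elements $e_i\mapsto e_i+x$, with $x\in X'$ and $i>k-a$, act trivially in $\nu$. They form the radical of the stabilizer of $X'$ in $\GL(X_\alpha)$. The analogous elements with $i=\ell+1$ lie in $N_X$, and they replace $\nu$ by its $\omega(X')$-coinvariants. Let $P'$ be the stabilizer of $X'$ in $G_\ell$. Its radical lies in $N_X$ and acts trivially on these coinvariants, while $\zeta$ acts on them by $\Upsilon_{1/2}(\det\zeta)$.

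Counting roots shows that the modulus character at $\zeta$ is $\delta_{P'}(\zeta)^{-1/2}|\det\zeta|^{-a/2}$. This normalizes both Jacquet modules. Hence $\Upsilon_{s+1/2}(\det\zeta)\mathsf T=1$ on the coinvariants, as required.
\end{proof}

The next argument follows the idea of Vogan--Wallach \cite{VW} of tensoring with a finite-dimensional representation.

\begin{lemma}\label{A4}
If $F$ is archimedean, $j\ge\ell$ and $n=1$, then $\cL_\chi b$ is meromorphic.
\end{lemma}
\begin{proof}
Fix an $\mathbb R$-algebra map $\iota:E\to\mathbb C$. Write
\[
\mathbf V=V_{j+1}\otimes_\iota\mathbb C=\mathbb Ce\oplus\mathbf V'\oplus\mathbb Cf,
\]
and let $e^*,f^*$ be the outer coordinates. The complexified Lie algebra has a factor $\mathfrak{gl}(\mathbf V)$. The operator $\Omega=\sum E_{ab}\otimes E_{ba}$ acts on $(\chi\rtimes\sigma)\otimes\mathbf V=\mathrm{Ind}(\chi\otimes\sigma\otimes\mathbf V)$. Let $\Omega'$ be the analogous operator on $\sigma\otimes\mathbf V'$.

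For an $H_j$-invariant form $B$ on $\pi\otimes\nu\otimes\sigma\otimes\mathbf V$, define $\cL B$ by \eqref{jacq}. Then $\cL(b\otimes e^*)=\cL_\chi b\otimes e^*$. On the other hand, $\cL(b\otimes f^*)$ is the pull-back of $\cL_{\chi'}b$ from the quotient $\chi'\rtimes\sigma$, where $\chi'(t)=\chi(t)\iota(\bar t)^{-1}$.

Write $\Omega$ in terms of left derivatives, and integrate by parts over $\bar N$. This gives
\[
\cL B\circ\Omega=\cL(B\circ(D+Y)),\qquad Y=-\sum_{E_{ab}\in\bar{\mathfrak n}}\nu(E_{ab})\otimes E_{ba}.
\]
Here $D=\mathrm{diag}(a,D',a')$ on the three summands. The scalars $a,a'$ are non-constant affine functions of $s$, and $D'=\Omega'+\text{const}$. The operator $Y$ is strictly upper triangular, with blocks $Y_{12},Y_{23},Y_{13}$.

Since $\sigma$ has an infinitesimal character, $P(D')=0$ for some monic $P$, polynomial in $z$. Block multiplication gives
\[
(b\otimes e^*)\circ(D+Y-a)P(D+Y)=\beta(a')\,b\otimes f^*,
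\]
where the polynomial $\beta$ is defined by
\[
\beta(x)\,b=b\circ P(x)\bigl(Y_{13}+Y_{12}(x-D')^{-1}Y_{23}\bigr).
\]
The right side is a multiple of $b$ by uniqueness. Thus $\beta(a')\cL_{\chi'}b$ is given by $(\cL_\chi b\otimes e^*)\circ(\Omega-a)P(\Omega)$. If $\beta\ne0$, applying this for all $\iota$ moves the domain of $s$ one unit to the left. The lemma then follows by iteration.

It remains to see that $\beta\neq0$. If $j=\ell$, then $Y_{13}$ is a non-zero scalar, and we are done. Let $r=j-\ell\ge1$, and write
\[
(v_1,\dots,v_{2r})=(f_j,\dots,f_{\ell+1},e_{\ell+1},\dots,e_j).
\]
Then $Y_{13}=0$, and $Y_{23}$ and $Y_{12}$ are non-zero multiples of $v_1$ and $v_{2r}^*$. Let $\mathbf F_i$ be spanned by $v_1,\dots,v_{i-1}$, together with $V_\ell$ if $i>r$.

Suppose that an invariant form $B$ vanishes on $\mathbf F_{i+1}$. In $B\circ\Omega'$ restricted to $\mathbf F_{i+1}$, only root vectors of the unipotent radical of $H_j$ act on $\sigma$. By invariance we may move them to $\nu$. It follows that $B\circ\Omega'$ vanishes on $\mathbf F_i$. Moreover its value at $v_i$ is a non-zero constant times the value of $B$ at $v_{i+1}$. So $(b\otimes v_{2r}^*)\circ(\Omega')^{m}$ vanishes at $v_1$ for $m<2r-1$, and is a non-zero multiple of $b$ there for $m=2r-1$. Hence $\beta\ne0$.
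\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont}]
Let $F$ be archimedean. Write $\tau$ as a quotient of $\chi_1\times\dots\times\chi_n$. By Proposition~\ref{trans} and Lemmas~\ref{A1} and~\ref{A4}, the integral is meromorphic in the twists of all the $\chi_i$. By Lemma~\ref{est} and the holomorphy of Jacquet integrals, it is holomorphic when a common twist is large. So it restricts meromorphically to the line of common twists.

For a character $\rho$ and any $F$, Proposition~\ref{trans} and \eqref{loccoef} give
\begin{equation}\label{swap}
\cL_\rho\cL_\tau b=\gamma(0,\rho\times\tau^\vee)\;\cL_\tau\cL_\rho b\circ m(\rho,\tau).
\end{equation}
Let $F$ be $p$-adic. For $j\ge\ell$, apply Lemma~\ref{A3}. For $j<\ell$, the right side of \eqref{swap} is rational, by Lemma~\ref{A1} and induction on $\ell-j$. If $k<\ell$, the last assertion of Lemma~\ref{A1} recovers $\cL_\tau b$ from the left side. If $k\ge\ell$, sections with small support in the open cell do so. Hence $\cL_\tau b$ is rational.

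Finally, let $F$ be arbitrary. For $j\ge\ell$, sections with small support in \eqref{jacq} show that $\cL_\tau b\ne0$. For $j<\ell$, this follows from \eqref{swap} and Lemma~\ref{A1} by induction on $\ell-j$.
\end{proof}

\end{document}
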